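\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newtheorem*{theor*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{examp}[theor]{Example}
\theoremstyle{remark}
\newtheorem{remar}[theor]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AC}{\mathcal{A}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\df}[1]{\textbf{#1}}

\title{Pl\"ucker coordinates, lattices, and subpolygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Cuntz decides whether given Pl\"ucker coordinates in a principal
ideal domain are the maximal minors of a matrix in which every column has
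coprime entries. We give a short proof based on the lattice generated by the
columns. Both conditions of the theorem are read off from the kernel of one
matrix, and the converse consists in rescaling one row. Independently of this,
we prove the accompanying extension theorem for $\SL_k$-frieze patterns by a
Euclidean algorithm.
\end{abstract}

\maketitle

\section{Introduction}

A Conway-Coxeter frieze labels the edges and diagonals of a polygon by positive
integers, subject to the Ptolemy relations and with label $1$ on every edge.
Cuntz, Holm, and J{\o}rgensen \cite{CHJ} asked which labellings occur on
subpolygons, and settled the case of triangles. The full answer, due to Cuntz
and Holm \cite{CH}, consists of a condition on greatest common divisors and a
condition on valuations.

The labels are the determinants of pairs of vectors in $\ZZ^2$ of
\df{volume one}, that is, with coprime coordinates. Taking this point of view,
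Cuntz \cite{C} extended the criterion to the coordinate ring $\AC_{k,n}$ of an
arbitrary Grassmannian. His main theorem is as follows; here $I$ runs through
the $k$-subsets of $\{1,\ldots,n\}$, and the other notions are recalled in
Section \ref{sec:lat}.

\begin{theor*}[{\cite[Thm.\ 4.6]{C}}, Thm.\ \ref{thm:main}]
Suppose that the Pl\"ucker coordinates $p_I$ of a specialization of $\AC_{k,n}$
are nonzero elements of a principal ideal domain $R$, with greatest common
divisor $\varepsilon$. A representation in $R^{k\times n}$ with all columns of
volume one exists if and only if the following hold:
\begin{enumerate}
\item For every $i$, the $p_I$ with $i\in I$ generate the ideal $(\varepsilon)$.
\item For every prime $q\mid\varepsilon$, every $S\subseteq\{1,\ldots,n\}$ with
$|S|=|\PP((R/(q))^k)|$ contains $i\ne j$ such that
$\nu_q(p_I)\ne\nu_q(\varepsilon)$ for all $I\supseteq\{i,j\}$.
\end{enumerate}
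\end{theor*}

The proof in \cite{C} is the only one we know for arbitrary
$k$.\footnote{Numbers and comments refer to the arXiv version of \cite{C}. The
requirement $i\ne j$ is implicit there; without it (2) would always hold.}
(For $k=2$ and $R=\ZZ$, \"Ozt\"urk \cite{O} solves the same problem in the
language of curves on a torus, by a case analysis of congruences.) It first
builds a representation over $R$ by induction on $k$, combining B\'ezout
coefficients with the Pl\"ucker relations. The necessity of (1) and of (2) are
then shown by separate normalizations. For sufficiency, an elimination is
carried out for each prime, with a pivot row depending on the prime, and these
eliminations are glued together.

We replace these steps by a factorization $X=AY$ of a representation, in which
the columns of $A$ are a basis of the lattice generated by the columns of $X$.
The matrix $Y$ has entries in $R$ even if $X$ does not, so no induction is
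required. If the columns of $X$ have volume one, then modulo any prime the
columns of $Y$ avoid the kernel of $A$, and this gives (1) and (2) at once.
Conversely, a single vector serves all the primes; we move it to the first axis
and multiply the first row of $Y$ by $\varepsilon$.

We keep two ideas from \cite{C}: condition (2) means that a point of projective
space is left free, and the free points can be exploited with the Chinese
remainder theorem and a rescaling of rows. The passage from $X$ to $Y$ is the
\df{reduction} which Pagaria and Paolini \cite[Sect.\ 4, 5]{PP} use to list the
representations of an arithmetic matroid over $\ZZ$, and Lemma \ref{lem:indep}
is a form of their strong gcd property. No result of either paper is assumed.

The proof of the main theorem is complete at the end of Section \ref{sec:vol}.
Its application to subpolygons rests on a second result of \cite{C}, for which
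Section \ref{sec:slk} contains a new, independent proof.

\begin{theor*}[{\cite[Thm.\ 7.1]{C}}, Thm.\ \ref{thm:slk}]
A sequence of volume one vectors in $\ZZ^k$ with positive maximal minors is a
subsequence of a representation of an $\SL_k$-frieze pattern.
\end{theor*}

\section{Specializations and lattices}\label{sec:lat}

Throughout, $R$ is a principal ideal domain with field of fractions $K$, and
$1\le k\le n$. The columns of a $k\times n$ matrix $X$ are called
$x_1,\ldots,x_n$, and $X_I$ is the square submatrix with columns $x_i$, $i\in I$,
in increasing order. Let $G$ be a $k\times n$ matrix of indeterminates. The
coordinate ring $\AC_{k,n}$ of the Grassmannian is the $K$-algebra generated by
the minors $t_I:=\det G_I$.

\begin{defin}
A \df{specialization} is a homomorphism $\psi:\AC_{k,n}\to K$, and the values
$p_I:=\psi(t_I)$ are its \df{Pl\"ucker coordinates}. We call
$X\in K^{k\times n}$ a \df{representation} of $\psi$ if $\det X_I=p_I$ for
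all $I$.
\end{defin}

In this section and the next we fix a specialization $\psi$ with all
$p_I\in R\setminus\{0\}$, and a generator $\varepsilon$ of the ideal generated by
the $p_I$.

\begin{defin}
A \df{reduction} of $\psi$ is a matrix $Y\in R^{k\times n}$ with
$\det Y_I=p_I/\varepsilon$ for all $I$.
\end{defin}

\begin{lemma}\label{lem:factor}
The specialization $\psi$ has a representation. Every representation factors as
$X=AY$, where $Y$ is a reduction and $A\in K^{k\times k}$ has determinant
$\varepsilon$. If $X$ has entries in $R$, then so does $A$.
\end{lemma}

\begin{proof}
Put $B:=\{1,\ldots,k\}$ and $V:=\adj(G_B)\,G$. By Cramer's rule each entry of
$V$ is zero or of the form $\pm t_I$, and $\det V_I=t_B^{k-1}t_I$ for all $I$.
Applying $\psi$ to $V$ and dividing the first row by $p_B^{k-1}$ gives a
representation.

Let $X$ be any representation. The $R$-module $XR^n\subseteq K^k$ is finitely
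generated and torsion-free of rank $k$, hence free. Let the columns of $A$ be a
basis of it, and put $Y:=A^{-1}X$. Then $YR^n=R^k$. Thus $Y$ has entries in $R$
and has rank $k$ modulo every prime, so its maximal minors are coprime. Now
$p_I=\det A\cdot\det Y_I$ shows that $\det A=\varepsilon$ up to a unit, which we
absorb into one of the basis vectors.
\end{proof}

\section{Columns of volume one}\label{sec:vol}

For a prime $q$ of $R$, let $\nu_q$ be the $q$-valuation and $F_q:=R/(q)$. A bar
denotes the image modulo $q$. A \df{line} is a one-dimensional subspace, and
$\PP(F_q^k)$ is the set of lines in $F_q^k$. We write $|x|=1$ if the coordinates
of a nonzero vector $x\in R^k$ are coprime, that is, if $\bar x\ne 0$ for every
prime $q$.

\begin{examp}[{cf.\ \cite[Ex.\ 4.1, 4.3]{C}}]
Let $R=\ZZ$, $k=2$, $n=3$, and let all three $p_I$ be equal to $\varepsilon$. A
reduction and a representation are
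\[
Y=\begin{pmatrix}1&1&0\\1&2&1\end{pmatrix},\qquad
X=\begin{pmatrix}\varepsilon&\varepsilon&0\\1&2&1\end{pmatrix}.
\]
Modulo an odd prime no column of $Y$ lies on the first axis, so the columns of
$X$ have volume one if $\varepsilon$ is odd. Modulo $2$ the columns of $Y$ occupy
all three lines, so any integer matrix $A$ of even determinant sends one of them
into $2\ZZ^2$.
\end{examp}

\begin{lemma}\label{lem:indep}
Let $Y$ be a reduction, $q$ a prime, and $J\subseteq\{1,\ldots,n\}$. The vectors
$\bar y_j$, $j\in J$, are linearly independent if and only if
$\nu_q(p_I)=\nu_q(\varepsilon)$ for some $I\supseteq J$.
\end{lemma}

\begin{proof}
As $\det Y_I=p_I/\varepsilon$, the equality $\nu_q(p_I)=\nu_q(\varepsilon)$ says
that $(\bar y_i)_{i\in I}$ is a basis of $F_q^k$. It holds for at least one $I$,
by the choice of $\varepsilon$. Hence $\bar y_1,\ldots,\bar y_n$ span $F_q^k$, and
a subfamily is independent exactly when it can be completed to such a basis.
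\end{proof}

\begin{theor}\label{thm:main}
Let $\psi$ be a specialization of $\AC_{k,n}$ whose Pl\"ucker coordinates $p_I$
lie in $R\setminus\{0\}$ and generate the ideal $(\varepsilon)$. There is a
representation $X\in R^{k\times n}$ with $|x_1|=\cdots=|x_n|=1$ if and only if
the following hold:
\begin{enumerate}
\item For every $i$, the $p_I$ with $i\in I$ generate the ideal $(\varepsilon)$.
\item For every prime $q\mid\varepsilon$, every $S\subseteq\{1,\ldots,n\}$ with
$|S|=|\PP(F_q^k)|$ contains $i\ne j$ such that
$\nu_q(p_I)\ne\nu_q(\varepsilon)$ for all $I\supseteq\{i,j\}$.
\end{enumerate}
\end{theor}

\begin{proof}
Let $Y$ be any reduction. By Lemma \ref{lem:indep} with $J=\{i\}$, condition (1)
is equivalent to
\begin{itemize}
\item[($1'$)] for every prime $q$, the vectors $\bar y_1,\ldots,\bar y_n$ are
nonzero.
\end{itemize}
Suppose that this holds. By the same lemma with $J=\{i,j\}$, condition (2) says
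that, for $q\mid\varepsilon$, one cannot find $|\PP(F_q^k)|$ different lines among
$\langle\bar y_1\rangle,\ldots,\langle\bar y_n\rangle$. So (2) is then equivalent
to
\begin{itemize}
\item[($2'$)] for every prime $q\mid\varepsilon$, some line $L_q\subseteq F_q^k$
contains none of $\bar y_1,\ldots,\bar y_n$.
\end{itemize}

Assume that $X\in R^{k\times n}$ is a representation with all $|x_i|=1$, and
write $X=AY$ as in Lemma \ref{lem:factor}. For every prime $q$ we have
$\bar A\bar y_i=\bar x_i\ne 0$, so $\ker\bar A$ contains none of the $\bar y_i$.
This kernel contains $0$, and it contains a line if $q$ divides
$\det A=\varepsilon$. This proves ($1'$) and ($2'$).

Conversely, assume (1) and (2). Lemma \ref{lem:factor} provides a reduction $Y$,
and it satisfies ($1'$) and ($2'$). By the Chinese remainder theorem there is
$v\in R^k$ with $\langle\bar v\rangle=L_q$ for all $q\mid\varepsilon$. Since $R$
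is a principal ideal domain, some matrix in $\SL_k(R)$ maps $v$ to a multiple of
the first standard basis vector $e_1$. Multiplying $Y$ by this matrix, we may
assume that $L_q=\langle\bar e_1\rangle$ for all $q\mid\varepsilon$. Put
\[ A:=\diag(\varepsilon,1,\ldots,1),\qquad X:=AY. \]
Then $X\in R^{k\times n}$ is a representation of $\psi$. The kernel of $\bar A$
is $L_q$ if $q\mid\varepsilon$ and is zero otherwise. In both cases it contains
no $\bar y_i$. Thus $\bar x_i\ne0$ for every prime $q$, which means $|x_i|=1$.
\end{proof}

\section{Extension to $\SL_k$-friezes}\label{sec:slk}

From now on $R=\ZZ$. An \df{$\SL_k$-frieze pattern} is a specialization whose
Pl\"ucker coordinates are positive integers, with $p_I=1$ whenever $I$ is a
cyclic interval. Its restrictions to subsets of the indices are its
\df{subpolygons}.

Call a sequence $x_1,\ldots,x_n\in\ZZ^k$ \df{positive} if $p_I:=\det X_I>0$ for
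all $I$. We continue it in both directions by $x_{i+n}=(-1)^{k-1}x_i$. Any $n$
consecutive terms then form a positive sequence with the same minors, so any
term may play the role of $x_1$. The \df{frozen variable} at $x_i$ is
\[ c_i:=\det(x_{i-k+1},\ldots,x_i)=c_{i+n}; \]
these are the $p_I$ for the cyclic intervals $I$.

As in \cite[Sect.\ 7]{C}, we insert one vector at a time and find it from a
triangular system. Positivity is checked by an induction in the manner of
Fekete's criterion for total positivity \cite{FP}.

\begin{lemma}\label{lem:insert}
Let $x_1,\ldots,x_n$ be positive, and let $\beta$ be the linear form
$\det(x_{2-k},\ldots,x_0,\,\cdot\,)$ divided by the positive greatest common
divisor of its coefficients. There is $w\in\ZZ^k$ with $\beta(w)=1$ such that
the sequence $w,x_1,\ldots,x_n$ is positive, its frozen variable at $w$ is at
most $c_0$, and its frozen variable at each $x_i$ is at most $c_i$.
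\end{lemma}

\begin{proof}
The new frozen variables at $w,x_1,\ldots,x_{k-1}$ are
\[ \alpha_j(w):=\det(x_{j-k+2},\ldots,x_0,w,x_1,\ldots,x_j),
\qquad j=0,\ldots,k-1, \]
and the others are unchanged. We have
\[ \alpha_j(x_{j-k+1})=\pm c_j,\qquad
\alpha_i(x_{j-k+1})=0\quad\text{for } i<j. \]
Start with any $w\in\ZZ^k$ such that $\beta(w)=1$. Then $\alpha_0(w)$ is the
least positive value of $\alpha_0$ on $\ZZ^k$, so $0<\alpha_0(w)\le c_0$. For
$j=1,\ldots,k-1$ in turn, add an integer multiple of $x_{j-k+1}$ to $w$ so that
$0<\alpha_j(w)\le c_j$. This does not affect $\beta(w)$ or the earlier
$\alpha_i(w)$.

It remains to show that $f(H):=\det(w,X_H)>0$ for every $(k-1)$-subset $H$ of
$\{1,\ldots,n\}$. Let $r$ and $u$ be the least and the greatest index outside
$H$; we use induction on $u-r$. If no element of $H$ lies between $r$ and $u$,
then $f(H)=\alpha_{r-1}(w)>0$. Otherwise write $H=J\cup\{s\}$ with $s\notin J$
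and $r<s<u$. The three-term Pl\"ucker relation reads
\[ f(H)\,p_{J\cup\{r,u\}}
= f(J\cup\{r\})\,p_{J\cup\{s,u\}}+f(J\cup\{u\})\,p_{J\cup\{r,s\}}, \]
and its right hand side is positive by induction.
\end{proof}

Repeating the insertion at one place is a Euclidean algorithm of Jacobi-Perron
type \cite{P}. For $k=2$ it is the expansion into a negative continued fraction.

\begin{theor}\label{thm:slk}
Every positive sequence $x_1,\ldots,x_n\in\ZZ^k$ with $|x_1|=\cdots=|x_n|=1$ is a
subsequence of a positive sequence in $\ZZ^k$ whose frozen variables are all
equal to $1$.
\end{theor}

\begin{proof}
Apply Lemma \ref{lem:insert} repeatedly, always directly in front of $x_1$, to
obtain
\[ \ldots,x_0,w_1,w_2,\ldots,w_m,x_1,\ldots \]
The form $\beta_m$ used to insert $w_m$ satisfies $\beta_m(w_m)=1$ and
$\beta_m(w_\ell)=0$ for $m-k<\ell<m$. Hence $|w_m|=1$, and the matrix
$(\beta_m(w_\ell))$ on any $k$ consecutive indices is unitriangular. It is the
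product of the integer matrices with rows $\beta_m$ and with columns $w_\ell$,
so both have determinant $\pm1$. Thus any $k$ consecutive $w_\ell$ are a basis
of $\ZZ^k$, and any $k$ consecutive $\beta_m$ are a basis of its dual.

By the first fact, $\beta_m=\det(w_{m-k+1},\ldots,w_{m-1},\,\cdot\,)$ for
$m\ge k$, so $\beta_m(x_1)$ is the frozen variable at $x_1$ just before $w_m$ is
inserted. These positive integers never increase, so they are eventually equal
to a constant $c$. By the second fact, $x_1\in c\,\ZZ^k$, whence $c=1$.
Therefore finitely many insertions bring the frozen variable at $x_1$ down
to $1$.

After doing this once, at least one frozen variable is $1$. If not all of them
are, renumber cyclically so that $c_0=1<c_1$, and do it again. By Lemma
\ref{lem:insert}, each inserted vector now has frozen variable $1$ because its
predecessor does, and no frozen variable increases. So the number of frozen
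variables greater than $1$ drops, and we repeat until it is zero.
\end{proof}

\begin{corol}[\cite{C}]
A specialization whose Pl\"ucker coordinates are positive integers is a
subpolygon of an $\SL_k$-frieze pattern if and only if it satisfies conditions
{\rm(1)} and {\rm(2)} of Theorem \ref{thm:main}.
\end{corol}

\begin{proof}
A frieze pattern has $\varepsilon=1$, so any reduction of it is a representation
over $\ZZ$. Each column occurs in a minor equal to $1$ and thus has volume one.
By Theorem \ref{thm:main}, all subpolygons satisfy (1) and (2). The converse
follows from Theorems \ref{thm:main} and \ref{thm:slk}.
\end{proof}

\begin{remar}
The positive sequence of volume one vectors
\[ X=\begin{pmatrix}1&1&1\\0&2&0\\0&0&2\end{pmatrix},\qquad \varepsilon=4, \]
explains two of our departures from \cite{C}. First, the necessity of (2) is
proved there after making a row divisible by $q^{\nu_q(\varepsilon)}$. Row
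operations cannot achieve this for $X$: the other two rows would then be
independent modulo $2$, whereas $X$ has rank one modulo $2$. The kernel argument
needs no such normalization.

Second, the extension theorem is proved there by lowering the product of all
frozen variables with each insertion. For $X$ this product is $64$. Inserting a
vector $(a,b,c)$ turns it into the absolute value of $32\,bc\,(2a-b-c)$, which is
at least $64$ because the last three factors are nonzero and one of them is
even. This is why we follow one frozen variable through several insertions.
\end{remar}

\begin{thebibliography}{CHJ20}

\bibitem[Cun23]{C}
M.~Cuntz, \emph{Grassmannians over rings and subpolygons}, Int. Math. Res. Not.
\textbf{2023} (2023), no.~9, 8078--8099, arXiv:2207.09359.

\bibitem[CH21]{CH}
M.~Cuntz and T.~Holm, \emph{Subpolygons in Conway-Coxeter frieze patterns},
Algebr. Comb. \textbf{4} (2021), 741--755, arXiv:2003.14208.

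\bibitem[CHJ20]{CHJ}
M.~Cuntz, T.~Holm, and P.~J{\o}rgensen, \emph{Frieze patterns with
coefficients}, Forum Math. Sigma \textbf{8} (2020), e17.

\bibitem[FP12]{FP}
M.~Fekete and G.~P\'olya, \emph{\"Uber ein Problem von Laguerre}, Rend. Circ.
Mat. Palermo \textbf{34} (1912), 89--120.

\bibitem[\"Ozt25]{O}
F.~\"Ozt\"urk, \emph{Curves on surfaces with prescribed pairwise intersection
numbers}, preprint (2025), arXiv:2508.16323.

\bibitem[PP21]{PP}
R.~Pagaria and G.~Paolini, \emph{Representations of torsion-free arithmetic
matroids}, European J. Combin. \textbf{93} (2021), 103272, arXiv:1908.04137.

\bibitem[Per07]{P}
O.~Perron, \emph{Grundlagen f\"ur eine Theorie des Jacobischen
Kettenbruchalgorithmus}, Math. Ann. \textbf{64} (1907), 1--76.

\end{thebibliography}

\end{document}
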